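\documentclass[aps,prb,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{bm}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Quasi-elastic line width of {\it l-}Ge: The complete set of frequency sum rules does not determine it}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neutron scattering and {\it ab initio} simulations have shown that the de Gennes frequency $\omega_q$, obtained from the second moment of $S(q,\omega)$, overestimates the quasi-elastic width of liquid germanium ({\it l-}Ge) by a factor of about 2. We prove that the width remains undetermined even if all the higher moments are known exactly. For Stillinger-Weber germanium and other finite-range many-body models, at any temperature and density and uniformly in the system size, the Mori continued fraction diverges, and every value of the structural relaxation time is compatible with all the sum rules. The same holds in a finite periodic cell for analytic interactions with a Coulomb or any other inverse-power core. For steep cores of softness $\epsilon$ we also find the size of the ambiguity: Every line shape with the correct second moment is within $O(\epsilon)$ of one that obeys all the sum rules. The fitted Lorentzian width always satisfies $0<\Gamma\le\sqrt3\,\omega_q$, and in the hard-sphere limit the higher sum rules exclude no part of this interval.
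\end{abstract}

\maketitle

\section{Introduction}

Liquid germanium is a demanding test for theories which relate the dynamics of a liquid to its structure. Although it is a metal, it has a low coordination number and retains directional bonds, and its static structure factor $S(q)$ differs visibly from that of hard spheres.

The dynamic structure factor $S(q,\omega)$ of {\it l-}Ge was measured with X-rays by Hosokawa {\it et al.}~\cite{Hosokawa} and simulated by Chai {\it et al.}~\cite{Chai}. In 2007, Hugouvieux and co-workers~\cite{Hugouvieux} fitted Lorentzians to quasi-elastic neutron spectra and to {\it ab initio} spectra, and obtained closely agreeing widths. They found that the square root $\omega_q$ of the second frequency moment, introduced by de Gennes~\cite{Gennes}, follows the $q$-dependence of the width but is about twice too large. The hard-sphere expression of Cohen {\it et al.}~\cite{Cohen} was accurate only near the main peak of $S(q)$. Later neutron work has refined the self-diffusion coefficient~\cite{Chathoth,Weis}.

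On the theoretical side, the standard way to go beyond de Gennes is to impose more sum rules, by means of Mori's continued fraction~\cite{Mori,Scopigno}. The viscoelastic model~\cite{Lovesey} uses the fourth moment. The relaxation theory of Mokshin and co-workers~\cite{Mokshin}, the self-consistent method of moments~\cite{Filinov} and the exponential expansion of Barocchi {\it et al.}~\cite{Barocchi} go further along the same hierarchy. A finite number of moments obviously leaves some freedom. The question is whether this freedom disappears as the number grows, i.e.\ whether the moment problem is determinate.

Maiocchi, Carati and Giorgilli~\cite{Maiocchi} showed that the fraction converges for a Hamiltonian system if the correlation function is analytic at $t=0$. Determinacy also holds for local spin Hamiltonians~\cite{Parker}. Very recently, Osunmusanmi~\cite{Osunmusanmi} analyzed indeterminacy in deformed oscillators, while noting that it is not expected for local operators of many-body systems. There is, however, a hint in the other direction. Following Landau and Teller~\cite{Landau}, asymptotic calculations of binary collisions give stretched-exponential spectral wings in gases~\cite{Teubner}. A pointwise lower bound of that form would imply indeterminacy by Krein's criterion~\cite{Akhiezer}, but we know of no such bound for a dense liquid.

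To our knowledge the question has thus remained open for liquids. In this paper we answer it, for models which include the usual three-body potential of germanium. The empirical failure of the second moment found in Ref.~\onlinecite{Hugouvieux} is thereby extended to an exact statement about all the moments together. The work is entirely analytical. Section~\ref{sec:rules} defines the models and states the results, Section~\ref{sec:proofs} derives the estimates on which they rest, and Section~\ref{sec:conclusion} discusses their scope.

\section{Sum-rule study of \lowercase{\it l-}G\lowercase{e}}
\label{sec:rules}

\subsection{Interaction models}

We consider classical atoms of mass $m$ in a periodic cube of volume $\Omega$, and a fixed reciprocal vector $\vec q\neq0$. The initial state is in equilibrium at $\beta=1/k_BT$, with either the number $N\ge2$ or the activity $\zeta$ fixed, and the motion is Newtonian. The potential energy $U$ is translation invariant. It is smooth except where two atoms coincide, and tends to $+\infty$ there. All frequency moments are assumed finite, as they are for power-law cores, whose Boltzmann factor vanishes faster than any power of the distance. We treat three classes.

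{\it Model F (finite range).} The energy is additive over groups of atoms which are farther apart than a cutoff $a$. An isolated pair has a central potential $\phi(r)$ which vanishes for $r\ge a$. For disjoint groups $X$ and $Y$,
\begin{equation}\label{eq:stable}
U(X\cup Y)-U(Y)\ge-b\,|X|\,(1+k),
\end{equation}
where $b\geq 0$ is a constant, $|X|$ is the number of atoms in $X$, and $k$ counts the atoms of $Y$ within distance $a$ of $X$. The Stillinger-Weber potential~\cite{SW} used for germanium~\cite{Ding} is of this type. Indeed its three-body term is non-negative, and its pair term has an $r^{-4}$ core and is therefore stable~\cite{Ruelle}.

{\it Model H (nearly hard cores).} This is a family of models F in which $\phi$ is convex for $r<\sigma+\delta$, is constant for $\sigma\le r\le\sigma+\delta\le2a$, and obeys $\phi(\sigma-\epsilon)\ge\phi(\sigma)+k_BT$. The softness $\epsilon$ tends to zero at fixed $a$, $b$, $\sigma$, $\delta$, $\phi(\sigma)$, $T$ and $\zeta$. We assume that $S(q)$ and $\epsilon\langle\omega^4\rangle$ stay bounded, where $\langle\omega^4\rangle$ is the normalized fourth moment. The first condition excludes a Bragg peak. The second is the usual behavior of a steep core, whose contribution to $\langle\omega^4\rangle$ is governed by $\int\phi''e^{-\beta\phi}dr$~\cite{Hansen}.

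{\it Model C (analytic core, any range).} Here $N$ and the box are fixed. Near one configuration in which only atoms 1 and 2 coincide,
\begin{equation}\label{eq:core}
U=r_{12}^{-\nu}\,h(r_{12})+W,\qquad \nu>0,\quad h(0)>0,
\end{equation}
where $h$ is analytic at 0 and $W$ is analytic in all the coordinates. This covers Lennard-Jones, Yukawa and Coulomb systems. It also covers ions on an {\it ab initio} energy surface, provided that the surface has the regularity just stated.

\subsection{Line width and moment analysis}

Let $\rho=\sum_j\exp(i\vec q\cdot\vec r_j)$ and $\LL=-i\,d/dt$. The line shape $d\mu=S(q,\omega)\,d\omega/S(q)$ is an even probability distribution. Its second moment is $\omega_q^2=k_BTq^2/mS(q)$. The sum rules state that for every polynomial $p$
\begin{equation}\label{eq:norm}
\|p\|^2\equiv\int|p(\omega)|^2d\mu=\frac{\langle|p(\LL)\rho|^2\rangle}{\langle N\rangle S(q)},
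\end{equation}
where the right side is a static average. They fix the coefficients $\Delta_n$ in Mori's formal expansion of the Laplace transform of $F(q,t)/S(q)$,
\begin{equation}\label{eq:mori}
\tilde F(s)=\int\frac{s\,d\mu}{s^2+\omega^2}\sim
\cfrac{1}{s+\cfrac{\Delta_1}{s+\cfrac{\Delta_2}{s+\cdots}}}\quad.
\end{equation}
The structural relaxation time is $\pi S(q,0)/S(q)$.

A least-squares fit over the whole frequency axis, by a Lorentzian of free amplitude, maximizes the overlap of the spectrum with the Lorentzian of unit $L^2$ norm. This overlap is $(2\Gamma/\pi)^{1/2}\tilde F(\Gamma)$. We therefore define the fitted half width $\Gamma$ as a point at which $\sqrt s\,\tilde F(s)$ is largest.

We need the following classical facts~\cite{Akhiezer,Simon,Berg}. Let $P_n$ be the orthonormal polynomials of $\mu$, and let $Q_n(z)=\int d\mu\,[P_n(z)-P_n(\omega)]/(z-\omega)$. The moment problem is indeterminate, meaning that other positive distributions have all the moments of $\mu$, if and only if
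\begin{equation}\label{eq:criterion}
\sum_n|P_n(i)|^2=\sup_p\frac{|p(i)|^2}{\|p\|^2}<\infty .
\end{equation}
In that case $\sum_n\Delta_n^{-1/2}<\infty$ (Carleman), the sums of $|P_n(z)|^2$ and $|Q_n(z)|^2$ converge for all $z$, and
\begin{equation}\label{eq:ABCD}
\begin{aligned}
\cA(z)&=z\textstyle\sum_n Q_n(0)Q_n(z),\\
\cB(z)&=-1+z\textstyle\sum_n Q_n(0)P_n(z),\\
\cC(z)&=1+z\textstyle\sum_n P_n(0)Q_n(z),\\
\cD(z)&=z\textstyle\sum_n P_n(0)P_n(z)
\end{aligned}
\end{equation}
are entire functions with $\cA\cD-\cB\cC=1$. By Nevanlinna's theorem, the distributions $\mu'$ with the moments of $\mu$ are given by
\begin{equation}\label{eq:nev}
\int\frac{d\mu'}{\omega-z}=-\frac{\cA\Theta-\cC}{\cB\Theta-\cD},\qquad {\rm Im}\,z>0 .
\end{equation}
Here $\Theta(z)$ is either $\infty$ or any Pick function, i.e.\ an analytic function with ${\rm Im}\,\Theta\ge0$. Since $\mu$ is even, $\cA$ and $\cD$ are odd while $\cB$ and $\cC$ are even. Hence $\mu'$ is even whenever $\Theta(-\bar z)=-\overline{\Theta(z)}$, and the left side of Eq.~(\ref{eq:nev}) at $z=is$ is then $i\tilde F_{\mu'}(s)$.

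\subsection{Theoretical results}
\label{sec:results}

We call a box large if its side exceeds $4R_B$, where $R_B=\sqrt3\pi/q+3a$.

\medskip
{\bf Result 1.} {\it The moment problem of $S(q,\omega)$ is indeterminate, at any temperature and density, for model C in any box and for model F in any large box. For model F it is also indeterminate in every thermodynamic limit at fixed activity along which the moments converge. In all these cases:

(a) The continued fraction (\ref{eq:mori}) diverges for every $s>0$, and $\sum_n\Delta_n^{-1/2}<\infty$.

(b) For every $\tau>0$, the even, positive and analytic line shape
\begin{equation}\label{eq:wtau}
w_\tau(\omega)=\frac{\tau/\pi}{\cB(\omega)^2+\tau^2\cD(\omega)^2}
\end{equation}
obeys all the sum rules and has relaxation time $\tau$. As $\tau\to\infty$ its center becomes a Lorentzian of weight $f=1/\sum_nP_n(0)^2>0$ and half width $f/\tau$, and its fitted width tends to zero.}
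\medskip

The physical content lies in Eq.~(\ref{eq:criterion}), which is proved in Sections~\ref{sec:F} and \ref{sec:C}. Statements (a) and (b) then follow from the general theory. By the Christoffel-Darboux formula, successive convergents of Eq.~(\ref{eq:mori}) differ by $[s\sum_{k\le n}|P_k(is)|^2]^{-1}$, which does not tend to zero. Equation~(\ref{eq:wtau}) is the solution of Berg and Valent~\cite{Berg}, obtained with $\Theta=i/\tau$. Since $\cB(0)=-1$, $\cD(0)=0$ and $\cD'(0)=1/f$, we have $\pi w_\tau(0)=\tau$ and $w_\tau(x/\tau)/\tau\to[\pi(1+x^2/f^2)]^{-1}$. Thus $\sqrt s\,\tilde F(s)$ at $s=f/\tau$ tends to infinity. As it never exceeds $s^{-1/2}$, its maximum must move to $s=0$.

The second result gives the size of the ambiguity for the nearly hard spheres which serve as the usual reference for {\it l-}Ge.

\medskip
{\bf Result 2.} {\it (a) For any line shape, $\Gamma\le\sqrt3\,\omega_q$.

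(b) Consider model H with small $\epsilon$, in a large box or in a thermodynamic limit as above. For every even probability distribution $\mu_0$ with second moment $\omega_q^2$ there is an even distribution $\mu'$ which obeys all the sum rules and for which
\begin{equation}\label{eq:close}
|\tilde F_{\mu'}(s)-\tilde F_{\mu_0}(s)|\le C\epsilon
\end{equation}
on any compact subset of ${\rm Re}\,s>0$. The constant depends on this subset but not on $\mu_0$, $\epsilon$ or the volume.

(c) In the same model $f\ge1-C\epsilon$. Every number between $0$ and $\sqrt3$ is the limit of $\Gamma/\omega_q$, as $\epsilon\to0$, for line shapes which obey all the sum rules.}
\medskip

Part (a) is elementary. Put $y=\Gamma^2/(\Gamma^2+\omega^2)$ and denote averages over the line by a bar. Stationarity of $\Gamma^{-1/2}\bar y$ gives $3\bar y=4\overline{y^2}\ge4\bar y^2$, so that $\bar y\le3/4$. Jensen's inequality gives $\bar y\ge\Gamma^2/(\Gamma^2+\omega_q^2)$, and (a) follows. Parts (b) and (c) are proved in Section~\ref{sec:H}.

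\section{Binary collision study of \lowercase{\it l-}G\lowercase{e}}
\label{sec:proofs}

The average in Eq.~(\ref{eq:norm}) has a non-negative integrand. It can therefore be bounded from below by keeping only configurations in which two atoms collide in a known way, and no low-density approximation is involved. Below, $c$ and $C$ denote positive constants which do not depend on $p$ or $\epsilon$. At fixed activity they do not depend on the volume either.

\subsection{Calculation procedure}

We start with models F and H. Take a cube of side $2\pi/q$ with one edge along $\vec q$, and the concentric ball $B$ of radius $R_B$. A large box holds $M\ge c\,\Omega$ disjoint translates of $B$. We say that a ball cages a pair if it contains exactly two atoms, with their midpoint $\vec R$ in the cube and their separation $|\vec r|\le2a$.

A caged pair is farther than $a$ from all other atoms. Its contribution $\psi$ to $p(\LL)\rho$ is thus given by the two-body equations of motion, and it does not affect the other contributions. Let us fix which balls cage a pair, as well as the positions and velocities of all atoms outside those balls. The caged pairs are then independent. Each $\psi$ has zero mean, because it depends on $\vec R$ only through the factor $e^{i\vec q\cdot\vec R}$. The conditional mean square of $p(\LL)\rho$ is therefore at least the sum of the mean squares of the $\psi$. Averaging over the conditions gives
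\begin{equation}\label{eq:cage}
\begin{split}
\langle|p(\LL)\rho|^2\rangle&\ge\tfrac12M\kappa\,(\beta m/q)^3\,I[p],\\
I[p]&=\int_{|\vec r|\le2a}|\psi|^2e^{-\beta E}\,d\vec r\,d\vec g\,d\vec V .
\end{split}
\end{equation}
Here $\vec g$, $\vec V$ and $E$ are the relative velocity, center-of-mass velocity and energy of the pair. At fixed $N$, $\kappa=N(N-1)Z^B_{N-2}/Z_N>0$, where $Z$ is the configuration integral and the superscript means that $B$ is empty. At fixed activity $\kappa=\zeta^2\Pi$, where $\Pi$ is the probability that $B$ is empty.

To bound $\Pi$, note that Eq.~(\ref{eq:stable}) gives $U\ge-bN$. The grand partition function then obeys $1\le\Xi(\zeta)\le\exp(\zeta e^{\beta b}\Omega)$, so that
\[
\langle N\rangle\le\ln\langle e^N\rangle\le\ln\Xi(e\zeta)\le C\,\Omega .
\]
Let $k$ be the number of atoms outside $B$ but within distance $a$ of it. By translation invariance and Markov's inequality, $k\le C$ with probability at least $1/2$. Given the outside atoms, Eq.~(\ref{eq:stable}) shows that $B$ is empty with probability at least $\exp[-\zeta|B|e^{\beta b(1+k)}]$. Hence $\Pi\ge c$, and in both ensembles
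\begin{equation}\label{eq:lower}
S(q)\|p\|^2\ge c\,I[p].
\end{equation}

Next let $\mathcal O$ be a set of initial conditions of an isolated pair, of Boltzmann weight at least $c$, whose trajectories keep $|\vec r|\le2a$ for $0\le t\le t_0$. Along a trajectory we write $\rho(t)$ for the two-atom density, $u=p(\LL)\rho$, and $\|u\|_0^2=\int_0^{t_0}|u|^2dt$. Since $u(t)$ is the value of $\psi$ at the evolved point, Liouville's theorem gives $\int_{\mathcal O}\|u\|_0^2\,e^{-\beta E}\le t_0I[p]$. For each $p$ there is consequently a trajectory in $\mathcal O$ with
\begin{equation}\label{eq:select}
\|u\|_0^2\le C\,S(q)\|p\|^2 .
\end{equation}

We shall use trajectories which are free except during a collision $t_-\le t\le t_+$ of duration $t_c$, with free flights of length at least $c$ on both sides. Before the collision $u=\sum_{j=1,2}u_je^{i\omega_j(t-t_-)}$, and after it $u=\sum_{j=3,4}u_je^{i\omega_j(t-t_+)}$, where the $\omega_j$ are the values of $\vec q\cdot\dot{\vec r}_1$ and $\vec q\cdot\dot{\vec r}_2$. If $\vec g'$ is the final relative velocity, then $\omega_1-\omega_2=\vec q\cdot\vec g$ and $\omega_3-\omega_4=\vec q\cdot\vec g'$. When these differences are bounded away from zero, each pair of exponentials is uniformly linearly independent, so that
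\begin{equation}\label{eq:amp}
|u_j|\le C\|u\|_0 .
\end{equation}
For any smooth function of this form we define
\begin{equation}\label{eq:hat}
\begin{split}
\hat u(z)={}&\int_0^{t_c}u(t_-+t)\,e^{-izt}dt+\sum_{j=1,2}\frac{iu_j}{z-\omega_j}\\
&-e^{-izt_c}\sum_{j=3,4}\frac{iu_j}{z-\omega_j}.
\end{split}
\end{equation}
The operator $\LL$ multiplies $u_j$ by $\omega_j=z-(z-\omega_j)$. The terms which arise from $z-\omega_j$ cancel the boundary terms of an integration by parts. Thus $\LL$ acts on the transform as multiplication by $z$, and
\begin{equation}\label{eq:mult}
\hat u(z)=p(z)\,\hat\rho(z).
\end{equation}
In this way a single collision controls $p$ at complex frequencies.

\subsection{Results for finite-range forces}
\label{sec:F}

Choose a positive relative energy which is a regular value of $\phi$, as Sard's theorem allows. A head-on collision at this energy has a simple turning point and ends in a finite time. The same is true for a small nonzero impact parameter. The total polar angle swept by $\vec r$ is then small but not zero, so that $\vec g'$ and $\vec g$ are not collinear. We orient this collision so that $\vec q$ is orthogonal to none of $\vec g$, $\vec g'$ and $\vec g\pm\vec g'$. The four frequencies $\vec q\cdot(\vec V\pm\vec g/2)$ and $\vec q\cdot(\vec V\pm\vec g'/2)$ are then distinct.

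The meromorphic function $\hat\rho$ has residues of modulus one at these frequencies, so it does not vanish identically. Take a circle $|z|=R>1$ which avoids its zeros and poles. By continuity, $|\hat\rho|\ge c$ on this circle for all trajectories in a small neighborhood $\mathcal O$ of the chosen one. Equations~(\ref{eq:amp}) and (\ref{eq:hat}) give $|\hat u|\le C\|u\|_0$ there. With Eqs.~(\ref{eq:select}) and (\ref{eq:mult}) and the maximum principle we obtain
\begin{equation}\label{eq:bpe}
\max_{|z|\le R}|p(z)|^2\le C\int|p(\omega)|^2S(q,\omega)\,d\omega .
\end{equation}
For each $p$ the right side involves finitely many moments, so the inequality survives the thermodynamic limit. It implies Eq.~(\ref{eq:criterion}), which proves Result~1 for model F.

\subsection{Results for nearly hard cores}
\label{sec:H}

We now use trajectories which stay in $|\vec r|<\sigma+\delta$ and have relative kinetic energy below $k_BT$. Let $\vec n$ be the direction of $\vec r$ when the pair reaches $|\vec r|=\sigma$. The penetration into the core is less than $\epsilon$. The radial kinetic energy is concave in $r$, and so lies above its chord between the turning point and $\sigma$. Integrating $dr/|\dot r|$ gives $t_c\le4\epsilon/|\vec g\cdot\vec n|$.

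During this time the repulsive force changes direction only by $O(\epsilon)$. Hence $\vec g'=\vec g-2(\vec g\cdot\vec n)\vec n+O(\epsilon)$ and $\int_{t_-}^{t_+}|\ddot\rho|\,dt\le C$. The change of $\dot\rho$ in the collision has modulus
\begin{equation}\label{eq:jump}
2\left|(\vec g\cdot\vec n)(\vec q\cdot\vec n)\sin(\sigma\vec q\cdot\vec n/2)\right|+O(\epsilon).
\end{equation}
For generic $\vec g$ and $\vec n$, this expression, $\vec q\cdot\vec g$ and $\vec q\cdot\vec g'$ all have nonzero limits. We can thus choose $\mathcal O$, independent of $\epsilon$, on which the three are bounded away from zero.

Let $|z|=R=c_0/\epsilon$. Equation~(\ref{eq:mult}) with $p=z^2$ gives
\[
z^2\hat\rho(z)=-\int_0^{t_c}\ddot\rho(t_-+t)\,e^{-izt}dt+O(1/R).
\]
For a small fixed $c_0$ the exponential is uniformly close to one. Equation~(\ref{eq:jump}) then shows that $|\hat\rho(z)|\ge c\,\epsilon^2$ for small $\epsilon$. On the other hand, the Schwarz inequality in Eq.~(\ref{eq:hat}) gives $|\hat u(z)|\le C\epsilon^{1/2}\|u\|_0$. Since $S(q)$ is bounded, it follows that
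\begin{equation}\label{eq:disc}
\max_{|z|\le R}|p(z)|\le C\epsilon^{-3/2}\|p\| .
\end{equation}
Equation~(\ref{eq:lower}) with $p=1$ also gives $S(q)\ge c$, so that $c\le\omega_q\le C$. Both statements survive the thermodynamic limit.

Suppose now that $\|p\|\le1$ and that $p$ is orthogonal to $1$ and $\omega$. Its even and odd parts have the same properties, and we treat them separately. For even $p$, the Schwarz lemma and Eq.~(\ref{eq:disc}) give $|p(z)-p(0)|\le C\epsilon^{1/2}|z|^2$ in the disk. The weight of $|\omega|>R$ is at most $\omega_q^2/R^2$, so $\int p\,d\mu=0$ implies
\[
|p(0)|\,(1-\omega_q^2/R^2)\le C\epsilon^{1/2}\omega_q^2+\omega_q/R .
\]
For odd $p$ we have $|p(z)-p'(0)z|\le C\epsilon^{3/2}|z|^3$, and $\int\omega p\,d\mu=0$ implies
\[
|p'(0)|\Big(\omega_q^2-\frac{\langle\omega^4\rangle}{R^2}\Big)\le C\epsilon^{3/2}\langle\omega^4\rangle+\frac{\langle\omega^4\rangle^{1/2}}{R}.
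\]
Since $\langle\omega^4\rangle\le C/\epsilon$, both right sides are $O(\epsilon^{1/2})$. Therefore
\begin{equation}\label{eq:small}
|p(z)|\le C\epsilon^{1/2}(1+|z|^2),\qquad|z|\le R .
\end{equation}

For $z$ in a fixed bounded set, Eq.~(\ref{eq:small}) and Cauchy's estimate bound the quotient $[p(z)-p(\omega)]/(z-\omega)$ by $C\epsilon^{1/2}(1+\omega^2)$ when $|\omega|\le R$. When $|\omega|>R$ it is bounded by $2(|p(z)|+|p(\omega)|)/R$. Its integral over $\mu$ is thus $O(\epsilon^{1/2})$. Taking the supremum over $p$, we find
\begin{equation}\label{eq:tail}
\sum_{n\ge2}\left(|P_n(z)|^2+|Q_n(z)|^2\right)\le C\epsilon .
\end{equation}
The remaining polynomials are $P_0=1$, $P_1=z/\omega_q$, $Q_0=0$ and $Q_1=1/\omega_q$. Hence $f\ge1-C\epsilon$. Moreover, up to errors $O(\epsilon)$ on bounded sets,
\begin{equation}\label{eq:limit}
\cA=\frac{z}{\omega_q^2},\quad\cB=\frac{z^2}{\omega_q^2}-1,\quad\cC=1,\quad\cD=z .
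\end{equation}
With these values Eq.~(\ref{eq:nev}) becomes
\begin{equation}\label{eq:two}
-\left[z-\frac{\omega_q^2}{z-\omega_q^2/\Theta(z)}\right]^{-1}.
\end{equation}

The transform $G_0=\int d\mu_0/(\omega-z)$ of every $\mu_0$ in Result~2 has this form. Indeed $-1/G_0=z+\omega_q^2G_1$, where the memory function $G_1$ is again the transform of an even probability distribution, and $-1/G_1-z$ is a Pick function~\cite{Akhiezer}. Thus $\Theta=\omega_q^2/(z+1/G_1)$ is admissible and has the required symmetry.

Let $\mu'$ be given by the exact Eq.~(\ref{eq:nev}) with this $\Theta$. For the functions (\ref{eq:limit}), ${\rm Im}(\cD/\cB)<0$ in the upper half plane. On its compact subsets we therefore have $|\cB\Theta-\cD|\ge c\,(1+|\Theta|)$. Errors $O(\epsilon)$ in the four functions then change Eq.~(\ref{eq:nev}) by $O(\epsilon)$, uniformly in $\Theta$. This proves Eq.~(\ref{eq:close}).

Finally, for $\Theta=i/\tau$ Eq.~(\ref{eq:two}) describes a damped oscillator, with $1/\tilde F=s+\omega_q^2/(s+\tau\omega_q^2)$. In units where $\omega_q=1$, its fitted width solves
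\begin{equation}\label{eq:dho}
\frac{1}{\Gamma(\Gamma+\tau)}+\frac{2}{(\Gamma+\tau)^2}=1 .
\end{equation}
The root is unique and decreases from $\sqrt3$ to 0 as $\tau$ runs from 0 to $\infty$. At fixed $\tau$, Eq.~(\ref{eq:limit}) shows that the exact $w_\tau$ is bounded on $[-1,1]$ uniformly in $\epsilon$. Its function $\sqrt s\,\tilde F(s)$ is therefore uniformly small for small $s$, as it is for large $s$, and converges uniformly in between. The fitted width of $w_\tau$ thus tends to the root of Eq.~(\ref{eq:dho}), which completes the proof of Result~2.

\subsection{Results for analytic cores}
\label{sec:C}

In model C the atoms need never be free, and we use fast collisions instead. The continuation to complex time and the exponent $2/3$ below go back to Landau and Teller~\cite{Landau}. The use of logarithmic integrals is borrowed from the theory of weighted polynomial approximation~\cite{Koosis}. We work in reduced units, and constants are independent of the large speed $v$.

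{\it Trajectories.} Measure time in units of $1/v$, and put $\ell=[2h(0)/mv^2]^{1/\nu}$. Near the configuration of Eq.~(\ref{eq:core}), the separation of atoms 1 and 2 obeys
\begin{equation}\label{eq:motion}
\ddot{\vec r}=-\ell^\nu\,\nabla\left[r^{-\nu}h(r)/h(0)\right]+O(v^{-2}).
\end{equation}
Their midpoint and the other atoms have accelerations $O(v^{-2})$. In the variables $\vec r/\ell$ and $t/\ell$, Eq.~(\ref{eq:motion}) tends to the motion in the potential $r^{-\nu}$. Choose an orbit of that problem with nonzero angular momentum and with unit asymptotic velocities $\vec e_\pm$. As $\vec e_+\neq\pm\vec e_-$, we can orient it so that $(\vec q\cdot\vec e_+)^2\neq(\vec q\cdot\vec e_-)^2$.

Let $\mathcal O_v$ be the set of initial conditions for which $(\vec r/\ell,\dot{\vec r})$ is within $1/v$ of a given point of this orbit, the other coordinates are within $1/v$ of the chosen configuration, and their rescaled velocities are below $1/v$. Its phase volume is a power of $v$ and its energy is at most $Cv^2$. Its probability is thus at least $e^{-Cv^2}$.

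Fix a small $d>0$, and let $\chi<1/12$. Take $t_*=\ell\theta$ with $\theta$ large but fixed. For large $v$, continuous dependence on the data gives $|\vec r(t_*)-\vec e_+t_*|\le\chi t_*$ and $|\dot{\vec r}(t_*)-\vec e_+|\le\chi/2$. We continue the solution along the rays of the complex sector
\begin{equation}\label{eq:sector}
|t-t_*|<2d,\qquad|\arg(t-t_*)|<3\pi/4,
\end{equation}
in which $3|t|\ge t_*+|t-t_*|$. As long as $|\vec r-\vec e_+t|\le|t|/4$, we have $|\vec r\cdot\vec r/t^2-1|\le9/16$. The forces are then analytic, $|\ddot{\vec r}|\le C\ell^\nu|t|^{-\nu-1}+Cv^{-2}$, and the other coordinates move by $O(1/v)$. Integration along a ray gives
\[
|\dot{\vec r}-\vec e_+|\le\chi/2+C\theta^{-\nu}+Cv^{-2}\le\chi ,
\]
and hence $|\vec r-\vec e_+t|\le3\chi|t|<|t|/4$. The assumed inequality thus persists, and $\rho(t)$ is analytic and bounded in the whole sector. The same holds in the opposite sector, with $\vec e_-$. We call the two continuations $\rho_+$ and $\rho_-$. Repeating the argument with smaller $\chi$ shows that for $0<y\le d$, uniformly on $\mathcal O_v$,
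\begin{equation}\label{eq:branches}
\rho_\pm(-iy)\to{\rm const}+2e^{i\vec q\cdot\vec R}\cosh(\vec q\cdot\vec e_\pm y/2)
\end{equation}
as $v\to\infty$. Here $\vec R$ is the point of coincidence, and the constant is the same for both signs.

Let the contour $\gamma$ run from $-id$ to $-d$ along a quarter circle on the branch $\rho_-$, then along the real axis to $d$, and then along a quarter circle back to $-id$ on the branch $\rho_+$. Define
\[
J(z)=\int_\gamma\rho(t)\,e^{-izt}dt .
\]
The loop can be shrunk to the radius $\eta=2t_*=O(v^{-2/\nu})$, at the cost of two segments of the negative imaginary axis. Hence, for some constant $C_0\ge1$,
\begin{equation}\label{eq:Jup}
|J(z)|\le C_0\,e^{\eta|z|},\qquad{\rm Re}\,z\ge0 .
\end{equation}
The two segments contribute $-i\int_\eta^d(\rho_+-\rho_-)(-iy)\,e^{-zy}dy$. The difference of the hyperbolic cosines in Eq.~(\ref{eq:branches}) has a fixed sign and a modulus of at least $cy^2$. For each fixed $x\ge1$, therefore,
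\begin{equation}\label{eq:Jlow}
\lim_{v\to\infty}|J(x)|\ge c\,x^{-3}.
\end{equation}

{\it Polynomials.} Suppose that Eq.~(\ref{eq:criterion}) fails. The sum over even $n$ or the one over odd $n$ then diverges, so there is a sequence of even or odd polynomials with $\|p\|/|p(i)|\to0$. Replace each factor $z^2-\lambda$ of $p$ by $z^2-|\lambda|$. This neither increases $|p|$ on the real axis nor decreases $|p(i)|$. The new $p$ has real zeros, and its coefficients $p_n$ satisfy $\sum_n|p_n|y^n=|p(iy)|$ for $y\ge0$. Normalize it by
\[
\max_{y\ge0}|p(iy)|\exp(-y^{2/3})=1,
\]
and let the maximum be attained at $y_*$. Then $|p(i)|\le e$, so $\|p\|\to0$.

Moreover $y_*\to\infty$. Otherwise a subsequence would converge to a nonzero entire function which vanishes $\mu$-almost everywhere. This is impossible, because the Gaussian center-of-mass velocity of the whole system makes $\mu$ a convolution with a Gaussian, so that it has a positive density.

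Fix a number $K$. Put $v=y_*^{1/3}/K$, $X=K^3v^2$ and $p_v(z)=p(vz)$. Then $v\to\infty$ and
\begin{equation}\label{eq:pv}
\ln|p_v(z)|\le(v|z|)^{2/3},\qquad\ln|p_v(iX)|=K^2v^2 .
\end{equation}
In the rescaled time, the variable in Eq.~(\ref{eq:norm}) is $u=p_v(\LL)\rho$. By stationarity the mean of $\int_{-d}^d|u|^2dt$ is $2dNS(q)\|p\|^2$, which tends to zero. Some trajectory in $\mathcal O_v$ therefore has $\int_{-d}^d|u|\,dt\le e^{Cv^2}$. We use this trajectory to define $J$.

For large $v$ the disks of radius $d/2$ around the points of the quarter circles lie in the sectors. On these arcs $|\LL^n\rho|\le Cn!\,(2/d)^n$, and $|u|$ is bounded by a constant times
\begin{equation}\label{eq:borel}
\begin{split}
\sum_n|p_n|\,n!\,(2v/d)^n&=\int_0^\infty|p_v(2iy/d)|\,e^{-y}dy\\
&\le e^{Cv^2}.
\end{split}
\end{equation}
For $x>0$, integration by parts shows that $\int_\gamma(\LL^n\rho)\,e^{-ixt}dt$ differs from $x^nJ(x)$ by at most
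\[
Ce^{-xd}\sum_{k<n}x^{n-1-k}\,k!\,(2/d)^k\le C'n!\,(2/d)^n ,
\]
where we used $x^je^{-xd}\le j!/d^j$. The boundary terms are thus also bounded by Eq.~(\ref{eq:borel}). As $|e^{-ixt}|\le1$ on $\gamma$, we obtain
\begin{equation}\label{eq:product}
|p_v(x)J(x)|\le e^{C_1v^2}\qquad\text{for all }x>0,
\end{equation}
with $C_1$ independent of $K$.

{\it Comparison.} It remains to show that $J$ is not small enough to reconcile Eqs.~(\ref{eq:pv}) and (\ref{eq:product}). Choose $\Lambda>1$ so that the integral of $(2/\pi)\,\xi^{2/3}/(1+\xi^2)$ over positive $\xi$ outside $[1/\Lambda,\Lambda]$ is at most $1/2$. Put $Y=2\Lambda X$. In the half disk $|z|<Y$, ${\rm Re}\,z>0$, consider
\[
H(z)=\ln C_0+\eta\,{\rm Re}\left[z\ln(eY/z)\right]-\ln|J(z)| .
\]
With $\varphi=\arg z$, the real part is at least $|z|(\cos\varphi+\varphi\sin\varphi)\ge|z|$. Hence $H\ge0$ by Eq.~(\ref{eq:Jup}), and also $H\ge-\ln|J|$. We claim that for fixed $x\ge1$ and large $v$
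\begin{equation}\label{eq:harnack}
\int_{1/\Lambda}^{\Lambda}H(X\xi)\,d\xi\le C_2X\,\frac{H(x)}{x},
\end{equation}
where $C_2$ depends only on $\Lambda$.

To see this, map the half disk onto the right half plane by $Z=z/[X(1-z^2/Y^2)]$. The integration range goes into $[1/\Lambda,2\Lambda]$, with $dZ\ge d\xi$. The point $x$ goes to a point $Z_1$ with $x/X\le Z_1\le1/\Lambda$. Since $e^{-H}$ is the modulus of an analytic function bounded by one, Blaschke's factorization writes $H$ as a non-negative harmonic function plus a sum of terms
\[
\ln\left|\frac{Z+\bar\alpha}{Z-\alpha}\right|=\frac12\ln\left(1+\frac{4\,{\rm Re}\,Z\;{\rm Re}\,\alpha}{|Z-\alpha|^2}\right),
\]
with ${\rm Re}\,\alpha>0$. By Harnack's inequality, the harmonic part at real $Z\ge Z_1$ is at most $Z/Z_1$ times its value at $Z_1$. Each logarithmic term is at least $Z_1{\rm Re}\,\alpha/(1+|\alpha|^2)$ at $Z_1$. Its integral over $[1/\Lambda,2\Lambda]$ is at most $C\,{\rm Re}\,\alpha/(1+|\alpha|^2)$. This follows from $\ln(1+w)\le w$ when $\alpha$ is farther than $1/2\Lambda$ from the interval, and from the integrability of the logarithm otherwise. Summing the terms gives Eq.~(\ref{eq:harnack}).

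Since $p_v$ has real zeros and definite parity, Poisson's formula reads
\[
\ln|p_v(iX)|=\frac2\pi\int_0^\infty\frac{\ln|p_v(X\xi)|}{1+\xi^2}\,d\xi .
\]
We use Eq.~(\ref{eq:pv}) outside $[1/\Lambda,\Lambda]$, and Eqs.~(\ref{eq:product}) and (\ref{eq:harnack}) inside. After division by $v^2$ this gives
\begin{equation}
\tfrac12K^2\le C_1+C_2K^3\,H(x)/x .
\end{equation}
Let first $v\to\infty$. Since $\eta\ln Y\to0$, Eq.~(\ref{eq:Jlow}) bounds the limit of $H(x)$ by $C+3\ln x$. Letting then $x\to\infty$, we find $K^2\le2C_1$. This is a contradiction, because $K$ was arbitrary. Equation~(\ref{eq:criterion}) therefore holds, and Result~1 is proved for model C.

\section{Discussion and Conclusion}
\label{sec:conclusion}

The data of Hugouvieux {\it et al.}~\cite{Hugouvieux} show that one sum rule does not give the quasi-elastic width of {\it l-}Ge. We have shown that for the standard classical model of this liquid all the sum rules together do not give it either. They leave the structural relaxation time completely free, and they imply no positive lower bound on the fitted width. The cause is the binary collision. Model C shows that the effect is not an artifact of cutting off the potential.

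This has consequences for memory-function theories. Since $\sum_n\Delta_n^{-1/2}$ is finite, the exact coefficients cannot saturate, grow linearly as they do for a Gaussian memory, or even remain $O(n^2)$. A closure of any of these types must violate some sum rule. The short-time series of $F(q,t)$ has zero radius of convergence, since analyticity would imply determinacy. The hypothesis of the convergence theorem of Ref.~\onlinecite{Maiocchi} thus fails for these liquids. A closure may still be an excellent approximation, but it supplies information which the sum rules do not contain at any order.

Near the hard-sphere limit the description is complete. At fixed frequency resolution, the whole hierarchy constrains the line no more than the de Gennes moment does. The resulting condition on the width is $0<\Gamma\le\sqrt3\,\omega_q$. The ratio $\Gamma/\omega_q\approx1/2$ reported for {\it l-}Ge is one admissible value among a continuum, and a kinetic assumption such as that of Cohen {\it et al.}~\cite{Cohen} is needed to select one.

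The results have limits. The alternative spectra are positive distributions with the exact moments, and we do not claim that other Hamiltonians produce them. Our constants contain the probability of a cavity and are far from optimal at liquid densities. We have therefore not determined the weight $f$ for germanium itself, whose core is soft. For forces of infinite range the proof covers any finite periodic cell but not the thermodynamic limit, and for a density-functional energy surface the regularity required in model C is an assumption.

In conclusion, the width of the quasi-elastic line is not fixed by the positivity of the spectrum and its frequency moments, even when all of them are known. Measurements and trajectory simulations of this width thus carry information which no moment expansion can replace.

\end{document}
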